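# Third-order minimax tests of power one with nuisance parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fellouris and Tartakovsky gave, up to $o(1)$, the minimax Kullback–Leibler information needed to reject a simple null hypothesis against a finite or one-parameter exponential alternative. We solve this problem for smooth parametric models of any dimension and for composite null hypotheses. The minimax formula follows from a Kraft-type inequality that determines which expected sample size profiles are attainable up to $o(1)$. In the original finite setting, under a moment condition, we also reduce the error from $o(1)$ to a power of the significance level.

## 1. Introduction

Let $X_1,X_2,\dots$ be i.i.d. A *test* is a possibly randomized stopping time $T\in\{1,2,\dots,\infty\}$ at which the null hypothesis $\{Q_\eta:\eta\in H\}$ is rejected. It has level $\alpha$ if $\sup_\eta Q_\eta(T<\infty)\le\alpha$. For an alternative $\{P_\theta:\theta\in\Theta\}$ put

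$$
I_\theta=\inf_\eta \mathrm{KL}(P_\theta\|Q_\eta),\qquad 
\mathcal V_\alpha=\inf_{T\text{ of level }\alpha}\ \sup_{\theta\in\Theta}I_\theta E_\theta T,\qquad L=\log\frac1\alpha .
$$

**Known results.** For a simple null and an interval in a one-parameter exponential family, Pollak [15] proved $\mathcal V_\alpha=L+\frac12\log L+O(1)$. The main theorem of Fellouris and Tartakovsky [6, Theorem 2.2] treats a simple null and $K$ alternatives whose log-likelihood ratios are non-arithmetic with finite variance. It states that

$$
\mathcal V_\alpha=L+\log\sum_{i=1}^K\delta_ie^{\kappa_i}+o(1), \tag{1}
$$

where $\delta_i,\kappa_i$ are the overshoot constants defined below. In Pollak's setting, their Theorem 3.1 states, with the proof of the lower bound omitted, that

$$
\mathcal V_\alpha=L+\tfrac12\log L+\log\int_\Theta\delta_\theta e^{\kappa_\theta}\sqrt{\frac{\psi''(\theta)}{2\pi eI_\theta}}\,d\theta+o(1), \tag{2}
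$$

where $\psi$ is the cumulant generating function. They extended (1) to two-sided tests in [7], using Lorden's $o(1)$ theory for finitely many distributions [14]. Lorden also obtained Bayes optimality of this accuracy in one-parameter exponential families; see [2].

For multiparameter models with nuisance parameters, the optimality results I know are first-order [1, 10], or give Bayes optimality within $O(1)$ observations [12]. Sharp error probabilities are known for particular tests [8, 11, 19]. Recent refined results for composite nulls, such as [5], concern the growth of e-processes and not the optimal sample size.

**What is new.**

1. Theorem 1 characterizes the attainable profiles $\theta\mapsto E_\theta T$ up to $o(1)$. It allows a $d$-dimensional alternative and a $k$-dimensional null, and needs no exponential-family structure.
2. Its corollary gives $\mathcal V_\alpha=L+\frac{d-k}2\log L+\text{an explicit constant}+o(1)$. Formulas (1) and (2) are special cases. The $t$-test problem and the comparison of two Bernoulli populations are among the new cases.
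3. In the setting of (1), Theorem 2 gives a test that is minimax up to $O(\alpha^\beta)$ for an explicit $\beta>0$. It assumes finite Rényi divergences, but no non-arithmetic condition.

We do not use Lemma 2.5 of [6], whose proof considers only stopping times that are almost surely finite under the null. Section 7 shows that the continuous mixture rule proposed in [6] must be modified to attain (2).

Several ideas are borrowed. Freezing a slowly changing term comes from nonlinear renewal theory [9, 20], and the auxiliary stopping problem from [14]. Computing a composite null error by mixing over alternatives comes from [11, 19]. The form of Theorem 1 is suggested by universal coding [4, 16].

## 2. Results

Let $U\subset\mathbb R^d$ and $H\subset\mathbb R^k$ be open, with $0\le k\le d$. In dimension zero, "open set" means a finite set with counting measure and the discrete metric. Empty determinants equal $1$ and empty traces equal $0$.

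Let $P_\theta$ ($\theta\in U$) and $Q_\eta$ ($\eta\in H$) have densities $p_\theta,q_\eta$ with respect to a common measure. Call a function $G$ *tame* if, for every $s<\infty$, $E_\theta|G(X_1)|^s$ is locally bounded in $\theta\in U$. We assume the following.

**(A1)** The map $\eta\mapsto\log q_\eta(x)$ is $C^3$. Its derivatives of orders $0$ to $3$, maximized in absolute value over any compact parameter set, are tame. If $d\ge1$, the same holds for $\log p_\theta$. If $d=0$, we require only $E_\theta(\log p_\theta)^2<\infty$.

**(A2)** The $P_\theta$ are distinct and have nonsingular Fisher information $F_\theta$. The map $\eta\mapsto\mathrm{KL}(P_\theta\|Q_\eta)$ has a unique minimizer $\gamma(\theta)$, with minimum $I_\theta>0$ and nonsingular Hessian $J_\theta$ there. The map $\gamma$ is $C^1$ with derivative of rank $k$.

**(A3)** (Wald's consistency condition.) For each compact $\mathcal K\subset U$ there are a compact $H'\subset H$ and finitely many tame functions $\bar g_i$ with $\sup_{\theta\in\mathcal K}E_\theta(\bar g_i-\log q_{\gamma(\theta)})<0$, such that each $\log q_\eta$ with $\eta\notin H'$ is bounded above by some $\bar g_i$. This is vacuous for finite $H$.

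Lebesgue measure on $U$ splits along the fibres of $\gamma$ as $d\theta=\mu_\eta(d\theta)\,d\eta$. In local coordinates $\theta=\vartheta(\lambda,\eta)$ with $\gamma(\vartheta(\lambda,\eta))=\eta$, the measure $\mu_\eta$ is $|\det D\vartheta|\,d\lambda$. Thus $\int\varphi\,d\mu_\eta$ is continuous in $\eta$ for $\varphi\in C_c(U)$. For a simple null, $\mu_\eta$ is Lebesgue or counting measure.

Under $P_\theta$ let $Z_i=\log(p_\theta/q_{\gamma(\theta)})(X_i)$ and $S_n=Z_1+\dots+Z_n$. Let $h_\theta$ be the largest $h$ with $Z_1\in h\mathbb Z$ almost surely. Put $h_\theta=0$ if there is none (the non-arithmetic case).

**(A4)** For every $\eta$, $h_\theta=0$ for $\mu_\eta$-almost every $\theta$.

With $\mathsf H$ the first strict ascending ladder height of $S_n$, define

$$
\kappa_\theta=\frac{E_\theta \mathsf H^2}{2E_\theta \mathsf H},\qquad
\delta_\theta=\frac{1-E_\theta e^{-\mathsf H}}{E_\theta \mathsf H},\qquad
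\Sigma_\theta=\mathrm{Cov}_\theta\big(\nabla_\eta\log q_\eta(X_1)|_{\eta=\gamma(\theta)}\big),
$$

and

$$
\Gamma(\theta)=\frac{\delta_\theta e^{\kappa_\theta}}{(2\pi I_\theta)^{(d-k)/2}}\sqrt{\frac{\det F_\theta}{\det J_\theta}}\ \exp\Big\{\frac{\operatorname{tr}(J_\theta^{-1}\Sigma_\theta)-d}{2}\Big\}. \tag{3}
$$

Write $p_\theta^n=\prod_{i\le n}p_\theta(X_i)$, and similarly $q_\eta^n$. For $0\le w\in C_c(U)$ our tests are

$$
T_b=\inf\{n\ge1:\ m_n\ge e^b\hat q_n\},\qquad m_n=\int p_\theta^n\,w(\theta)\,d\theta,\qquad \hat q_n=\sup_{\eta\in H}q_\eta^n. \tag{4}
$$

**Theorem 1.** Assume (A1)–(A4).

**(a)** Let $T^{(j)}$ be any tests of levels $e^{-L_j}\to0$, and put
$$f(\theta)=\limsup_{j}\Big[I_\theta E_\theta T^{(j)}-L_j-\tfrac{d-k}2\log L_j\Big].$$
Then $\int_U\Gamma e^{-f}\,d\mu_\eta\le1$ for almost every $\eta$.

**(b)** Let $\Theta\subset U$ be compact, and let $f$ be continuous on $\Theta$ with $\int_\Theta\Gamma e^{-f}d\mu_\eta\le1$ for every $\eta$. Then there are level-$\alpha$ tests $T$ of the form (4), with $w$ and $b$ depending on $\alpha$, such that as $\alpha\to0$
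$$I_\theta E_\theta T\le L+\tfrac{d-k}2\log L+f(\theta)+o(1)\quad\text{uniformly on }\Theta .$$

**Corollary.** Let $\Theta\subset U$ be compact and $M(\eta)=\int_\Theta\Gamma\,d\mu_\eta$. If $\sup M=\operatorname{ess\,sup}M>0$, then

$$
\boxed{\ \mathcal V_\alpha=L+\frac{d-k}{2}\log L+\log\sup_\eta\int_\Theta\Gamma\,d\mu_\eta+o(1).\ } \tag{5}
$$

Indeed, apply (a) to nearly minimax tests along any sequence of levels, and (b) to $f\equiv\log\sup M$. The equality $\sup M=\operatorname{ess\,sup}M$ is automatic if $k=0$. It also holds if $\mu_\eta(\partial\Theta)=0$ for all $\eta$, because $M$ is then continuous.

For the second theorem, let $Q,P_1,\dots,P_K$ be distinct laws, with $K\ge2$ and null $\{Q\}$. Suppose that $\ell_i=dP_i/dQ$ exists and that $E_Q\ell_i^{1+\varepsilon}<\infty$ for some $\varepsilon>0$. Call $\beta>0$ *admissible* if for all $i\ne j$ there are $s,s'\in(0,1)$ with

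$$s+s'\ge1+\beta,\qquad E_Q\,\ell_i^s\ell_j^{s'}\le1 .$$

Since $E_Q\sqrt{\ell_i\ell_j}<1$, an admissible $\beta$ exists by dominated convergence.

For large $t$, let $\tau_i(t)$ be the one-sided sequential probability ratio test of $Q$ against $P_i$, calibrated so that $I_iE_i\tau_i(t)=t$. If necessary it is randomized, independently for each $i$, between weak and strict crossing of its threshold. Put $a_i(t)=Q(\tau_i(t)<\infty)$.

**Theorem 2.** For small $\alpha$ the equation $\sum_ia_i(t)=\alpha$ has a unique solution $t_\alpha$. The test $\min_i\tau_i(t_\alpha)$ has level $\alpha$ and maximal information at most $t_\alpha$. Moreover:

**(a)** For every admissible $\beta$, $\ 0\le t_\alpha-\mathcal V_\alpha=O(\alpha^\beta)$.

**(b)** If the $\ell_i$ are independent under $Q$, as in the multichannel problem, then every $\beta<1$ is admissible, and $t_\alpha-\mathcal V_\alpha\ge c\alpha$ for some $c>0$. So the exponent in (a) is sharp in this case.

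**(c)** If each $\log\ell_i$ has a density under $P_i$, then the $o(1)$ in (1) is $O(\alpha^{c})$ for some $c>0$.

## 3. Preliminaries

In Sections 3–5, $\mathcal K\subset U$ is compact. Constants $c,C>0$ and all $O$ and $o$ terms are uniform in $\theta\in\mathcal K$, and we often drop the subscript $\theta$. Randomization is included in the initial $\sigma$-field $\mathcal F_0$.

Let $\chi(t)$ be the overshoot of $S_n$ at its first entry into $[t,\infty)$. We use these standard facts; see [13], [17, Chapter VIII] and [20, Chapter 2].

- Lorden's inequality: $E\chi(t)\le EZ_1^2/I$ for $t\ge0$. It also holds for strict crossing.
- If $h_\theta=0$, then $\chi(t)$ converges in law as $t\to\infty$ to a variable with mean $\kappa$. Also $E\chi(t)\to\kappa$ and $Ee^{-\chi(t)}\to\delta$. If $h_\theta>0$, the lattice renewal theorem gives $\limsup E\chi(t)\le\kappa+h_\theta$.
- Spitzer's formulas: $\kappa=EZ_1^2/(2I)-\sum n^{-1}ES_n^-$ and $\delta=I^{-1}\exp(-\sum n^{-1}Ee^{-S_n^+})$.

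By Scheffé's lemma, $P_\theta$ is continuous in total variation. With (A1), this makes the law of $Z_1$ weakly continuous in $\theta$, and makes $I,F,J,\Sigma$ continuous. The terms of both Spitzer series are at most $2(Ee^{-Z_1/2})^n$, where $Ee^{-Z_1/2}$ is continuous and less than $1$. Hence $\kappa,\delta,\Gamma$ are continuous.

The span $h_\theta$ is upper semicontinuous. Indeed, a weak limit of laws on $h_j\mathbb Z$ with $h_j\to h>0$ lives on $h\mathbb Z$, and $h=\infty$ is excluded by $I>0$.

Finally, (A1) permits differentiation under the integral. The two scores $\nabla\log p_\theta$ and $\nabla_\eta\log q_\eta|_{\gamma(\theta)}$ therefore have mean zero under $P_\theta$, with covariances $F_\theta$ and $\Sigma_\theta$, and $F_\theta=-E_\theta\nabla^2\log p_\theta$.

Call a sequence $(r_n)$ *negligible* if, for every $s<\infty$, the quantity $\sup_{\theta\in\mathcal K}\|\sup_{n\ge N}|r_n|\|_{L^s(P_\theta)}$ is finite for all $N\ge1$ and tends to $0$ as $N\to\infty$.

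The next lemma treats both families at once. Let $(g_u,u_\theta,A,l)$ be $(\log q_u,\gamma(\theta),J_\theta,k)$ in the null case. If $d\ge1$, let it be $(\log p_u,\theta,F_\theta,d)$ in the alternative case. Put

$$D_n(u)=\sum_{i\le n}(g_u-g_{u_\theta})(X_i),\qquad y_n=n^{-1/2}\sum_{i\le n}\nabla g_{u_\theta}(X_i),\qquad t=\sqrt n\,(u-u_\theta).$$

**Lemma 3.** Let $w\ge0$ be continuous and compactly supported, with $w(u_\theta)>0$ for $\theta\in\mathcal K$. Let $u$ range over $H$ in the null case and over $\operatorname{supp}w$ in the alternative case. There are events $\Omega_n$, with $P(\Omega_n^c)=O(n^{-s})$ for all $s$, on which for large $n$ we have $|y_n|\le n^{1/20}$ and

$$
\begin{aligned}
D_n(u)&=t^\top y_n-\tfrac12t^\top At+O(n^{-1/5})&&\text{if }|t|\le n^{1/10},\\
D_n(u)&\le-cn^{1/5}&&\text{otherwise.}
\end{aligned}\tag{6}
$$

Moreover, with $r_n$ negligible,

$$
\log\int e^{D_n(u)}w(u)\,du=\log w(u_\theta)+\frac l2\log\frac{2\pi}n-\frac12\log\det A+\frac12y_n^\top A^{-1}y_n+r_n. \tag{7}
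$$

In the null case, with $r'_n$ negligible and $r_n'=O(n^{-1/5})$ on $\Omega_n$,

$$
\sup_uD_n(u)=\tfrac12y_n^\top A^{-1}y_n+r'_n. \tag{8}
$$

*Proof.* Let $G_3$ be a tame bound for the third derivatives on a compact neighbourhood of $\{u_\theta:\theta\in\mathcal K\}$. Fix a small $\varepsilon>0$.

The function $(\theta,u)\mapsto E_\theta(g_u-g_{u_\theta})$ is continuous, and negative for $u\ne u_\theta$. It is thus bounded away from $0$ when $|u-u_\theta|\ge\varepsilon$ and $u$ lies in a compact set. Cover that compact set by finitely many small balls and take the supremum of $g_u$ over each. By the bound on first derivatives, this changes the means arbitrarily little. In the null case, add the functions from (A3). We obtain finitely many tame $\bar g_i$ such that, whenever $|u-u_\theta|\ge\varepsilon$, some $i$ satisfies $g_u\le\bar g_i$ and $E(\bar g_i-g_{u_\theta})\le-c$.

Let $\Omega_n$ be the event that the sample means of $\nabla g_{u_\theta}$, $\nabla^2g_{u_\theta}$, $G_3$ and all $\bar g_i-g_{u_\theta}$ lie within $n^{-9/20}$ of their expectations. The Marcinkiewicz–Zygmund inequality gives the bound on $P(\Omega_n^c)$.

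On $\Omega_n$ we have $D_n(u)\le-cn/2$ for $|u-u_\theta|\ge\varepsilon$. For $|u-u_\theta|<\varepsilon$, Taylor's formula gives

$$|D_n(u)-t^\top y_n+\tfrac12t^\top At|\le n^{-9/20}|t|^2+C|t|^3n^{-1/2},$$

with $C$ independent of $\varepsilon$. This is $O(n^{-1/5})$ for $|t|\le n^{1/10}$. If $\varepsilon$ is small, it gives $D_n(u)\le-c|t|^2$ for $n^{1/10}<|t|<\varepsilon\sqrt n$. This proves (6).

The quadratic in (6) is maximal at $A^{-1}y_n=O(n^{1/20})$. Gaussian integration and maximization now give (7) and (8) on $\Omega_n$, with remainders $o(1)$ and $O(n^{-1/5})$.

For every $n$, the left sides of (7) and (8) are bounded in absolute value by $C+\sum_{i\le n}G(X_i)$ for a tame $G$. So both remainders have $L^s$ norms $O(n)$ for all $s$. By Cauchy–Schwarz, their restrictions to $\Omega_n^c$ have summable $L^s$ norms. Hence they are negligible. ∎

Formula (7) also holds for the alternative when $d=0$. In that case $m_n/p_\theta^n\ge w(\theta)$ is a supermartingale that converges to $w(\theta)$. Ville's maximal inequality gives $\sup_nr_n$ an exponential tail, so $r_n$ is negligible.

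## 4. Perturbed random walks

Let $Y_n\in\mathbb R^{d+k}$ consist of the two normalized score sums $y_n$. Call an adapted process $B_n=S_n+\zeta_n$, with $B_0=\zeta_0=0$, *regular on $\mathcal K$ with index $\rho\ge0$* if

$$\zeta_n=-\tfrac\rho2\log n+\Psi_\theta(Y_n)+r_n\qquad(n\ge1).$$

Here $r_n$ is negligible, $\Psi$ is jointly continuous, and $|\Psi_\theta(y)-\Psi_\theta(y')|\le C(1+|y|+|y'|)|y-y'|$. By the central limit theorem and the moment bounds, $E\Psi_\theta(Y_n)$ converges uniformly to a continuous limit $\bar\Psi_\theta$.

Throughout this section $B$ is regular. The variable $G=\sup_{n\ge1}n^{-1/10}|\zeta_n|$ has bounded moments of all orders, since $EG^s\le\sum_nn^{-s/10}E|\zeta_n|^s$. For an integrable stopping time $T$, this and Wald's identities give

$$
E|\zeta_T|+E|\zeta_{T-1}|+E|Z_T|+E|S_T-IT|\le C\sqrt{ET}. \tag{9}
$$

For $b\to\infty$ put $N=b/I$, $\ n_0=\lfloor N-N^{3/4}\rfloor$, $\ n_1=\lceil N+N^{3/4}\rceil$, and $\Delta=\max_{n_0\le n\le n_1}|\zeta_n-\zeta_{n_0}|$. By Chebyshev's inequality, $b-B_{n_0}\to\infty$ in probability.

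**Lemma 4.** We have $E\Delta\to0$. If random times $T$ satisfy $E|T-N|=O(\sqrt b)$, then $P(n_0<T\le n_1)\to1$ and $Y_T-Y_{n_0}\to0$ in probability. Moreover,

$$E|\zeta_T-\zeta_{n_0}|\to0,\qquad E\zeta_T=-\tfrac\rho2\log N+\bar\Psi+o(1).$$

*Proof.* Doob's inequality gives $\|\max_{n_0\le n\le n_1}|Y_n-Y_{n_0}|\|_2=O(b^{-1/8})$. Hence $E\Delta\to0$. The event $\mathcal A=\{T\notin(n_0,n_1]\}$ has probability $O(b^{-1/4})$. By Hölder's inequality,

$$E[|\zeta_T|;\mathcal A]\le\|G\|_{5/2}\,(ET)^{1/10}P(\mathcal A)^{1/2}=O(b^{1/10-1/8})\to0 .$$

The same bound holds for $\zeta_{n_0}$. Off $\mathcal A$ we have $|\zeta_T-\zeta_{n_0}|\le\Delta$. ∎

### 4.1. A lower bound for all stopping times

Fix $\theta$. Let $\phi(x)=x+e^{-x}$, so that $\phi(x)\ge\max(1,|x|)$. Taking infima over integrable stopping times $\tau\ge0$, define

$$
v(x)=\inf_\tau E\phi(x+S_\tau)=x+e^{-x}\inf_\tau E[e^{-S_\tau}+e^xI\tau]. \tag{10}
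$$

**Lemma 5.** There is $x^*\in\mathbb R$ such that $\inf\{n\ge0:x+S_n\ge x^*\}$ is optimal in (10) for every $x$. The function $v$ is Lipschitz, $1\le v\le\phi$, and $Ev(x+S_\tau)\ge v(x)$ for all integrable $\tau$. If $h_\theta=0$, then
$$\liminf_{x\to-\infty}v(x)\ge1+\kappa+\log\delta .$$

*Proof.* The last infimum in (10) is at most $1$, and is nondecreasing and concave in $e^x$. It equals $1$ when $e^xI\ge1$. It is less than $1$ for very negative $x$, as one sees by stopping when $S_n\ge1$. Thus $\{v=\phi\}=[x^*,\infty)$ for some real $x^*$.

In a Markov stopping problem whose cost is nonnegative and tends to infinity almost surely, the first entry into the set where value equals stopping cost is optimal [3, Chapters 4–5]. This proves the first claim. Continuing optimally after $\tau$ gives $Ev(x+S_\tau)\ge v(x)$.

For $|x-x'|\le1$, use at $x'$ the rule that is optimal at $x$. Since $\phi'$ is bounded on $[x^*-1,\infty)$, we get $v(x')\le v(x)+C|x-x'|$.

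Finally, if $h_\theta=0$, then as $x\to-\infty$,
$$v(x)=E\phi(x^*+\chi(x^*-x))\to x^*+\kappa+\delta e^{-x^*}\ge1+\kappa+\log\delta .\qquad∎$$

**Proposition 6.** Fix $\theta$ with $h_\theta=0$, and fix $a\in\mathbb R$. Suppose that, along a sequence $L\to\infty$, stopping times $T$ satisfy $I\,ET\le L+\frac\rho2\log L+a+o(1)$. Then

$$\liminf e^LEe^{-B_T}\ge\delta e^\kappa I^{-\rho/2}e^{-\bar\Psi-a}.$$

*Proof.* Write the right side as $e^{-s}$ and put $b=L+s$. We must show that $\liminf Ee^{b-B_T}\ge1$. We may pass to a subsequence along which this expectation is bounded. By Wald's identity,

$$
E\phi(B_T-b)=Ee^{b-B_T}+I\,ET+E\zeta_T-b. \tag{11}
$$

By (9), the right side is at most $C\sqrt b$. Hence $E|B_T-b|=O(\sqrt b)$, and (9) then gives $E|T-N|=O(\sqrt b)$. So Lemma 4 applies, and (11) becomes

$$
E\phi(B_T-b)\le Ee^{b-B_T}+\kappa+\log\delta+o(1). \tag{12}
$$

On the other hand, Lemmas 4 and 5 give

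$$
\begin{aligned}
E\phi(B_T-b)&\ge E[v(S_T+\zeta_T-b);\,T>n_0]\\
&\ge E[v(S_T+\zeta_{n_0}-b);\,T>n_0]-o(1)\\
&\ge E[v(B_{n_0}-b);\,T>n_0]-o(1)\ \ge\ 1+\kappa+\log\delta-o(1).
\end{aligned}
$$

The second step uses the Lipschitz property. The third conditions on $\mathcal F_{n_0}$. The fourth uses $B_{n_0}-b\to-\infty$ in probability and $P(T>n_0)\to1$. Comparison with (12) finishes the proof. ∎

### 4.2. First passage, uniformly in the parameter

**Proposition 7.** Let $T_b=\inf\{n\ge1:B_n\ge b\}$ and $R_b=B_{T_b}-b$. Uniformly on $\mathcal K$, we have $E|T_b-N|=O(\sqrt b)$ and

$$
I\,ET_b=b+\tfrac\rho2\log(b/I)-\bar\Psi+ER_b+o(1). \tag{13}
$$

Let $\theta_j\to\theta$ in $\mathcal K$ and $b=b_j\to\infty$. Then $\limsup E_{\theta_j}R_b\le\kappa_\theta+h_\theta$. If $h_\theta=0$, then $E_{\theta_j}R_b\to\kappa_\theta$ and $E_{\theta_j}[e^{-R_b}\mid\mathcal F_{n_0}]\to\delta_\theta$ in $L^1$.

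*Proof.* Write $T=T_b$ and $R=R_b$.

*Step 1: the expansion.* For $T'=T\wedge n$ we have $S_{T'}\le b+|\zeta_{T'-1}|+|Z_{T'}|$. By (9), $I\,ET'\le b+C\sqrt{ET'}$, so $ET\le Cb$.

Put $D=\zeta_T-\zeta_{T-1}$. Then $0\le R\le B_T-B_{T-1}=Z_T+D$. Thus (9) gives $ER=O(\sqrt b)$ and $E|T-N|=O(\sqrt b)$. Wald's identity and Lemma 4 yield (13). Lemma 4, applied to $T$ and $T-1$, also gives $E|D|\to0$.

*Step 2: uniform integrability of $R$.* Let $u(z)=\sum_{n\ge0}P(T>n,\ B_n\ge b-z)$. For $0\le z\le b/2$, (13) gives

$$u(z)\le ET_b-ET_{b-z}\le C(1+z+ER).$$

The final bound also holds for $z>b/2$, since $u(z)\le ET\le Cb$.

If $Z_T\le|D|$, then $R\le2|D|$. Otherwise $R\le2Z_T$ and $B_{T-1}\ge b-2Z_T$. Sum over the values of $T$ and use the independence of $Z_n$ from $\mathcal F_{n-1}$. For $x\ge1$ this gives

$$
\begin{aligned}
E[R;R>2x]&\le2E|D|+2E[Z_1u(2Z_1);Z_1>x]\\
&\le o(1)+C(1+ER)\,E[Z_1^2;Z_1>x].
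\end{aligned}
$$

The last expectation tends to $0$ as $x\to\infty$, uniformly on $\mathcal K$. One large value of $x$ shows that $ER=O(1)$. The same inequality then shows that $R$ is uniformly integrable as $b\to\infty$.

*Step 3: comparing overshoots.* Let $x_i$ and $x'_i$ be real sequences tending to $\infty$. Let $\sigma$ be the passage time of $x$ over $t$, and $\sigma^\pm$ those of $x'$ over $t\pm\varepsilon$. Suppose $|x_i-x_i'|\le\varepsilon$ for $i\le\sigma\wedge\sigma^+$. Then $\sigma^-\le\sigma\le\sigma^+$, and the overshoots satisfy

$$
\chi_{x'}(t-\varepsilon)-2\varepsilon\le\chi_x(t)\le\chi_{x'}(t+\varepsilon)+2\varepsilon. \tag{14}
$$

The upper bound follows from $x'_\sigma\le x'_{\sigma^+}$. The lower bound is trivial unless $\chi_{x'}(t-\varepsilon)\ge2\varepsilon$, in which case the three times coincide.

*Step 4: the limit.* Let $g$ be bounded, nondecreasing and Lipschitz. Let $g^-$ and $g^+$ be the lower and upper limits of $E_\theta g(\chi(t))$ as $t\to\infty$. We claim that, for any $t_j\to\infty$, all limit points of $E_{\theta_j}g(\chi(t_j))$ lie in $[g^-,g^+]$.

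Fix a large $M$ and restart the $P_{\theta_j}$-walk when it first passes $t_j-M$. By Lorden's inequality, the remaining distance lies in $[M/2,M]$ with probability at least $1-C/M$. By Skorokhod's theorem, couple the restarted walks with a $P_\theta$-walk so that each increment converges almost surely. With probability tending to $1$, the two walks stay within $\varepsilon$ until the latter passes $M+\varepsilon$. Apply (14), and let $j\to\infty$, then $M\to\infty$, then $\varepsilon\to0$. This proves the claim.

Now apply (14) to $x_i=B_{n_0+i}-B_{n_0}$, $\ x_i'=S_{n_0+i}-S_{n_0}$ and $t=b-B_{n_0}$. It is valid on $\{n_0<T\le n_1,\ \Delta\le\varepsilon\}$, an event whose probability tends to $1$. The walk $x'$ is independent of $\mathcal F_{n_0}$, and $t\to\infty$ in probability. Therefore

$$g^--o_P(1)\le E_{\theta_j}[g(R)\mid\mathcal F_{n_0}]\le g^++o_P(1).$$

Take $g(r)=\min(r^+,x)$ and use Step 2 to obtain the assertions about $E_{\theta_j}R$. Take $g(r)=-e^{-r^+}$ to obtain the last assertion. ∎

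## 5. Proof of Theorem 1

### 5.1. Part (a)

Take nonnegative $w\in C_c(U)$ and $\xi\in C_c(H)$. Put $\bar q_n=\int q_\eta^n\,\xi(\eta)\,d\eta$ and $B_n=\log(m_n/\bar q_n)$. For a test $T$ of level $e^{-L}$, a change of measure on each event $\{T=n\}$ gives

$$
e^{-L}\int\xi\ \ge\int Q_\eta(T<\infty)\,\xi(\eta)\,d\eta\ \ge\int w(\theta)\,E_\theta[e^{-B_T};T<\infty]\,d\theta. \tag{15}
$$

Suppose $w(\theta)>0$ and $\xi(\gamma(\theta))>0$. Apply (7) to both mixtures. Then $B$ is regular on $\{\theta\}$ with index $d-k$, and

$$\bar\Psi=\log\frac{w(\theta)}{\xi(\gamma(\theta))}+\frac{d-k}2\log2\pi-\frac12\log\frac{\det F}{\det J}+\frac{d-\operatorname{tr}(J^{-1}\Sigma)}2 .$$

If also $h_\theta=0$, apply Proposition 6 with every real $a\ge f(\theta)$. By (3),

$$\liminf_j\ e^{L_j}w(\theta)\,E_\theta[e^{-B_{T^{(j)}}};T^{(j)}<\infty]\ \ge\ \xi(\gamma(\theta))\,\Gamma(\theta)e^{-f(\theta)} .$$

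This inequality is trivial if $f(\theta)=\infty$ or $\xi(\gamma(\theta))=0$. By (A4) it therefore holds almost everywhere on $\{w>0\}$.

Apply Fatou's lemma in (15), and then let $\{w>0\}$ increase to $U$. We obtain

$$\int\xi(\eta)\Big(\int_U\Gamma e^{-f}d\mu_\eta\Big)d\eta\le\int\xi(\eta)\,d\eta .$$

Since $\xi$ is arbitrary, (a) follows. ∎

### 5.2. The level of the test (4)

From now on $B_n=\log(m_n/\hat q_n)$. Define

$$w_*(\theta)=e^{\kappa}(2\pi eI)^{-d/2}\sqrt{\det F}\ e^{\operatorname{tr}(J^{-1}\Sigma)/2},$$

so that $\Gamma=w_*\,\delta\,(2\pi I)^{k/2}(\det J)^{-1/2}$.

By (7) and (8), $B$ is regular with index $d$ on compact subsets of $\{w>0\}$, and $\bar\Psi=\log(w/w_*)+\kappa-\frac d2\log I$. Uniformly on such sets, (13) reads

$$
I\,ET_b=b+\tfrac d2\log b-\log(w/w_*)+ER_b-\kappa+o(1). \tag{16}
$$

**Proposition 8.** As $b\to\infty$, uniformly in $\eta\in H$,

$$e^bb^{k/2}\,Q_\eta(T_b<\infty)\to\int\frac w{w_*}\,\Gamma\,d\mu_\eta .$$

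*Proof.* Write $T=T_b$ and $\mathcal K=\operatorname{supp}w$. A change of measure gives

$$
e^bQ_\eta(T<\infty)=\int w(\theta)\,W_b(\theta,\eta)\,d\theta,\qquad W_b(\theta,\eta)=E_\theta\Big[e^{-R_b}\frac{q_\eta^T}{\hat q_T};\,T<\infty\Big]\le1. \tag{17}
$$

Suppose first that $k=0$. If $w(\theta)>0$ and $h_\theta=0$, then (6) and Proposition 7 give $W_b(\theta,\eta)\to\delta_\theta\mathbf 1\{\gamma(\theta)=\eta\}$. Bounded convergence finishes this case.

Now let $k\ge1$. Then $d\ge1$, so $Z_1$ has bounded moments of all orders. Put $z=\sqrt b\,(\eta-\gamma(\theta))$, and let $y_n$ be the normalized null score sum.

*Domination.* We claim that for all $\theta\in\mathcal K$ and $\eta\in H$,

$$
W_b(\theta,\eta)\le C(1+|z|)^{-k-1}+Cb^{-k}. \tag{18}
$$

Let $\varepsilon=1/(4\max_{\mathcal K}I)$. Since $B_n\le S_n+\log(m_n/p_\theta^n)$, the inequalities of Doob and Ville give

$$P(T\le\varepsilon b)\le P\Big(\max_{n\le\varepsilon b}(S_n-nI)\ge b/4\Big)+e^{-b/2}\int w=O(b^{-k}).$$

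Outside a further event of probability $O(b^{-k})$, the null-case events $\Omega_n$ hold for all $n>\varepsilon b$. On $\Omega_n$, (6) and (8) give

$$\log\frac{q_\eta^n}{\hat q_n}\le\max\Big\{-cn^{1/5},\ \ 1-c\,\frac nb\,\big|z-\sqrt{b/n}\,J^{-1}y_n\big|^2\Big\}.$$

The variable $Y^*=\sup_{n>\varepsilon b}\sqrt{b/n}\,|J^{-1}y_n|$ has bounded moments of all orders, by Doob's inequality for the reverse martingale $y_n/\sqrt n$. Hence

$$W_b\le Cb^{-k}+P(Y^*>|z|/2)+e^{1-c\varepsilon|z|^2/4},$$

which implies (18). This argument does not need $w(\theta)>0$.

*Pointwise limit.* Fix $z$. Let $\theta_j\to\theta$ with $w(\theta)>0$ and $h_\theta=0$, and let $b=b_j\to\infty$. Under $P_{\theta_j}$, Proposition 7 and Lemma 4 show that $T/b\to1/I_\theta$ and $y_T-y_{n_0}\to0$ in probability. Also, $\Omega_T$ has probability tending to $1$.

Write $\|x\|_J^2=x^\top J_\theta x$. For $\eta=\gamma(\theta_j)+z/\sqrt b$, (6) and (8) give

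$$q_\eta^T/\hat q_T=\exp\big\{-\tfrac12\|z/\sqrt{I_\theta}-J_\theta^{-1}y_{n_0}\|_J^2\big\}+o_P(1).$$

Condition on $\mathcal F_{n_0}$, and use Proposition 7 and Lyapunov's central limit theorem. With $Y\sim N(0,\Sigma_\theta)$ we get

$$
W_b\big(\theta_j,\gamma(\theta_j)+z/\sqrt b\big)\to\delta_\theta\,E\exp\big\{-\tfrac12\|z/\sqrt{I_\theta}-J_\theta^{-1}Y\|_J^2\big\}. \tag{19}
$$

The integral of this limit over $z\in\mathbb R^k$ is $\delta(2\pi I)^{k/2}(\det J)^{-1/2}=\Gamma/w_*$.

*Integration.* Take any sequences $b_j\to\infty$ and $\eta_j\in H$. After passing to a subsequence, either $\eta_j$ stays a positive distance from $\gamma(\mathcal K)$, or $\eta_j\to\eta\in\gamma(\mathcal K)$. In the first case the claimed limit is $0$, and (18) suffices.

In the second case use a finite partition of unity to split the factor $w$ in (17) into pieces $\tilde w$, each supported in one chart $\vartheta(\lambda,\eta')$. Substitute $\eta'=\eta_j-z/\sqrt{b}$. After multiplication by $b^{k/2}$, each piece contributes

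$$\iint\big(\tilde w\circ\vartheta\cdot|\det D\vartheta|\big)(\lambda,\eta')\ W_b\big(\vartheta(\lambda,\eta'),\eta_j\big)\,dz\,d\lambda .$$

On the support of the integrand, $\lambda$ is bounded and $|z|\le C\sqrt b$. So (18) bounds the integrand by $C(1+|z|)^{-k-1}$. By (A4), for almost every $\lambda$, either $\tilde w(\vartheta(\lambda,\eta))=0$ or (19) applies. By dominated convergence the contribution tends to $\int(\tilde w/w_*)\Gamma\,d\mu_\eta$. Sum over the pieces and use the continuity of this integral in $\eta$. ∎

### 5.3. Part (b)

Extend $f$ continuously to $U$. The function $\mathbf 1_\Theta(\theta)e^{h_\theta}$ is bounded, upper semicontinuous and compactly supported. Choose $\omega_i\in C_c(U)$ decreasing pointwise to it.

The functions $\eta\mapsto\int\omega_i\Gamma e^{-f}d\mu_\eta$ are continuous and supported in a common compact set. By (A4) they decrease to $\int_\Theta\Gamma e^{-f}d\mu_\eta\le1$. Given $\varepsilon>0$, Dini's theorem, applied to their maxima with $1$, provides $i$ such that

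$$\sup_\eta\int\omega_i\Gamma e^{-f}d\mu_\eta<e^\varepsilon .$$

Use the test (4) with

$$w=\omega_i\,e^{-f}w_*,\qquad b=L-\tfrac k2\log L+\varepsilon .$$

Since $e^{-b}b^{-k/2}\sim\alpha e^{-\varepsilon}$, Proposition 8 shows that this test has level $\alpha$ for small $\alpha$. By (16), uniformly on $\Theta$,

$$I_\theta E_\theta T_b=L+\tfrac{d-k}2\log L+f(\theta)+\varepsilon+\big[E_\theta R_b-\kappa_\theta-\log\omega_i(\theta)\big]+o(1).$$

Along any sequence $\theta_j\to\theta\in\Theta$ with $b_j\to\infty$, Proposition 7 bounds the upper limit of the bracket by $h_\theta-\log\omega_i(\theta)\le0$. By compactness, the bracket is at most $o(1)$ uniformly on $\Theta$. Letting $\varepsilon\to0$ sufficiently slowly as $\alpha\to0$ proves (b). ∎

## 6. Proof of Theorem 2

Let $\Lambda_n^i=\prod_{m\le n}\ell_i(X_m)$. For $\lambda>0$ put

$$c_i(\lambda)=\inf_{\tau\ge0}\{Q(\tau<\infty)+\lambda I_iE_i\tau\}=\inf_{\tau\ge0}E_i[1/\Lambda^i_\tau+\lambda I_i\tau],$$

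and set $c_i(0)=0$. The two infima agree because one need never stop once $\Lambda_n^i=0$.

This is problem (10) with $\lambda=e^x$. By Lemma 5, weak crossing of the level $y=x_i^*-\log\lambda$ by $\log\Lambda_n^i$ is optimal. Strict crossing is the limit of the optimal rules for $\lambda'\uparrow\lambda$, so it is optimal too. Immediate stopping and Lorden's inequality give

$$
c_i(\lambda)\le\min\{1,\ C\lambda(1+|\log\lambda|)\}\le C_s\lambda^s\qquad(0<s<1). \tag{20}
$$

The mean weak crossing time is nondecreasing and left-continuous in $y$, and its right limit is the mean strict crossing time. So $\tau_i(t)$ exists for large $t$. Its threshold satisfies $t-C\le y\le t$, by Wald's identity and Lorden's inequality. Jensen's inequality and the change of measure give $e^{-t}\le a_i(t)\le e^{-y}$. Thus, with $\lambda_i=e^{x_i^*-y}$,

$$
a_i(t)\asymp\lambda_i\asymp e^{-t},\qquad c_i(\lambda_i)=a_i(t)+\lambda_it\le a_i(t')+\lambda_it'\quad\text{for all large }t'. \tag{21}
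$$

So $a_i$ is convex, continuous and strictly decreasing, with slopes of order $-e^{-t}$. This gives the existence and uniqueness of $t_\alpha$. The union bound gives the assertions about $\min_i\tau_i(t_\alpha)$, and hence $\mathcal V_\alpha\le t_\alpha$.

**(a)** Take $t=t_\alpha$, so that $\lambda_i\asymp\alpha$. Let $T$ be any level-$\alpha$ test with $t'=\max_iI_iE_iT<\infty$. Running $T$ and then continuing optimally for problem $i$ gives

$$
a_i(t_\alpha)+\lambda_it_\alpha=c_i(\lambda_i)\le\lambda_it'+E_Q[c_i(\lambda_i\Lambda_T^i);T<\infty]. \tag{22}
$$

For $x\in[0,1]^K$ we have $\sum_ix_i\le1+\sum_{i<j}x_ix_j$. Both sides are affine in each variable, so it is enough to check this at the vertices, where it is clear. Sum (22) over $i$, and use $\sum_ia_i(t_\alpha)=\alpha\ge Q(T<\infty)$. This gives

$$(t_\alpha-t')\sum_i\lambda_i\le\sum_{i<j}E_Q\big[c_i(\lambda_i\Lambda_T^i)\,c_j(\lambda_j\Lambda_T^j);T<\infty\big].$$

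For each pair choose $s,s'$ as in the definition of admissibility. Then $(\Lambda_n^i)^s(\Lambda_n^j)^{s'}$ is a nonnegative $Q$-supermartingale starting at $1$. By (20) and optional stopping, each term on the right is at most $C\lambda_i^s\lambda_j^{s'}\le C\alpha^{1+\beta}$. Hence $t_\alpha-t'\le C\alpha^\beta$.

**(b)** Independence gives $E_Q\ell_i^s\ell_j^s\le1$ for all $s\in(0,1)$, so every $\beta<1$ is admissible. Put $t'=t_\alpha-\varepsilon\alpha$. By independence and (21), the test $\min_i\tau_i(t')$ has error probability at most

$$\sum_ia_i(t')-a_1(t')a_2(t')\le\alpha+C\varepsilon\alpha^2-c\alpha^2 .$$

For a small fixed $\varepsilon$ this is at most $\alpha$. Hence $\mathcal V_\alpha\le t_\alpha-\varepsilon\alpha$.

**(c)** Under $P_i$ the ladder height $\mathsf H$ has a density and an exponential moment. By Stone's theorem [18], its renewal function satisfies $\mathsf U(y)=(y+\kappa_i)/E\mathsf H+O(e^{-cy})$. We have the identities

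$$E\chi(y)=E\mathsf H\cdot\mathsf U(y)-y,\qquad Ee^{-\chi(y)}=(1-Ee^{-\mathsf H})\int_y^\infty e^{y-x}\,\mathsf U(dx).$$

Integrating by parts in the second, we see that these equal $\kappa_i+O(e^{-cy})$ and $\delta_i+O(e^{-cy})$. Therefore $a_i(t)=\delta_ie^{\kappa_i-t}(1+O(e^{-ct}))$, and $t_\alpha=L+\log\sum_i\delta_ie^{\kappa_i}+O(\alpha^c)$. Now apply (a). ∎

## 7. Examples and remarks

**The earlier formulas.** For a simple null, take the null law as dominating measure. With $d=0$, our assumptions are those of [6, Theorem 2.2], and (5) is (1).

In a one-parameter exponential family, with $\Theta$ a compact interval in the interior of the parameter space and $0\notin\Theta$, (5) is (2). Here (A4) is automatic. If $\theta X-\psi(\theta)$ is arithmetic, then $X$ has two atoms $x_1\ne x_2$, and $(x_1-\psi(\theta)/\theta)/(x_1-x_2)$ is rational. Since $\psi(\theta)/\theta$ is strictly increasing, this happens for only countably many $\theta$. So the continuity assumption on the limiting overshoot in [6] is not needed.

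**The $t$-test problem.** Let the null be $\{N(0,e^{2\eta}):\eta\in\mathbb R\}$. Let the alternatives be $N(\lambda\sigma,\sigma^2)$ with $\lambda\ne0$. The projection is $e^{2\eta}=\sigma^2(1+\lambda^2)$. In the coordinates $(\lambda,\eta)$,

$$I=\tfrac12\log(1+\lambda^2),\qquad\det F=J=2,\qquad J^{-1}\Sigma=1-\frac{\lambda^4}{(1+\lambda^2)^2}.$$

Condition (A3) holds with $\bar g=\log\sup_{|\eta|>r}q_\eta$ for large $r$. Indeed, this supremum is at most $C/|x|$ and decreases to $0$ for $x\ne0$. Condition (A4) holds because $Z_1$ has a density.

Take $\Theta=\{\lambda_1\le\lambda\le\lambda_2,\ \sigma_1\le\sigma\le\sigma_2\}$, with $0<\lambda_1<\lambda_2$ and $\sigma_2^2(1+\lambda_1^2)\ge\sigma_1^2(1+\lambda_2^2)>0$. Then some fibre covers the whole range of $\lambda$, and (5) gives

$$\mathcal V_\alpha=L+\tfrac12\log L+\log\int_{\lambda_1}^{\lambda_2}\frac{\delta_\lambda e^{\kappa_\lambda}}{\sqrt{\pi e\log(1+\lambda^2)}}\exp\Big\{-\frac{\lambda^4}{2(1+\lambda^2)^2}\Big\}\,d\lambda+o(1).$$

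The infimum is over all tests, scale invariant or not.

**Two Bernoulli populations.** Observe pairs of independent Bernoulli variables with means $\eta+\lambda$ and $\eta-\lambda$, and test $\lambda=0$. The projection is $\eta$. Condition (A3) holds with one envelope for each end of $(0,1)$.

On a fibre, consider the ratio of the values of $Z_1$ at the outcomes $(1,1)$ and $(1,0)$. It is analytic and nonzero for $\lambda\ne0$, and tends to $0$ with $\lambda$. So it is rational for only countably many $\lambda$, and (A4) holds. Theorem 1 therefore applies to this discrete model.

**Endpoints.** The mixing density proposed in [6, Theorem 3.1] is proportional to $w_*\mathbf 1_\Theta$. At an endpoint of $\Theta$, the Gaussian integral in the proof of (7) runs over a half-line. This adds $\log\Phi(\pm F^{-1/2}y_n)$ to $\Psi$, where $\Phi$ is the standard normal distribution function.

The process remains regular, and $\bar\Psi$ changes by $\int_0^1\log u\,du=-1$. The case $k=0$ of Proposition 8 is unaffected. By Proposition 7, that rule has $I_\theta E_\theta T=\mathcal V_\alpha+1+o(1)$ at a non-arithmetic endpoint. Extending the mixture slightly beyond $\Theta$, as in Section 5.3, removes this loss.

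**Two-sided tests.** Formula (5) also holds for tests that may accept the null, with type II error at most $\alpha'$ on $\Theta$, provided $\alpha'L\to0$. For the lower bound, after each acceptance start a fresh power-one test of level $\alpha^2$. This gives a power-one test of level $\alpha+\alpha^2$, at an extra expected cost of $O(\alpha'L)$. For the upper bound, truncate our test at time $CL/\alpha'$ and use Markov's inequality. This extends the minimax formula of [7].

**Scope.** The alternative must be compact and separated from the null. The rank condition in (A2) excludes, for example, a finite alternative against a continuous null. No rate is claimed for the $o(1)$ in Theorem 1.

## References

1. S. Agrawal and A. Ramdas. On stopping times of power-one sequential tests: tight lower and upper bounds. Preprint, 2025.
2. J. Bartroff and A. G. Tartakovsky. Beyond boundaries: Gary Lorden's groundbreaking contributions to sequential analysis. arXiv:2403.18782.
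3. Y. S. Chow, H. Robbins and D. Siegmund. *Great Expectations: The Theory of Optimal Stopping.* Houghton Mifflin, 1971.
4. B. Clarke and A. Barron. Jeffreys' prior is asymptotically least favorable under entropy risk. *J. Statist. Plann. Inference* 41 (1994).
5. A. Corenflos. An iterated-logarithm price of anytime validity for log-optimal e-processes. arXiv:2611.11874.
6. G. Fellouris and A. G. Tartakovsky. Nearly minimax one-sided mixture-based sequential tests. *Sequential Analysis* 31 (2012). Numbering refers to arXiv:1110.0902.
7. G. Fellouris and A. G. Tartakovsky. Almost optimal sequential tests of discrete composite hypotheses. *Statistica Sinica* 23 (2013); arXiv:1204.5291.
8. I. Hu. Repeated significance tests for exponential families. *Ann. Statist.* 16 (1988).
9. T. L. Lai and D. Siegmund. A nonlinear renewal theory with applications to sequential analysis I, II. *Ann. Statist.* 5 (1977) and 7 (1979).
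10. T. L. Lai and L. Zhang. A modification of Schwarz's sequential likelihood ratio tests in multivariate sequential analysis. *Sequential Analysis* 13 (1994).
11. S. Lalley. Repeated likelihood ratio tests for curved exponential families. *Z. Wahrsch. Verw. Gebiete* 62 (1983).
12. G. Lorden. Integrated risk of asymptotically Bayes sequential tests. *Ann. Math. Statist.* 38 (1967).
13. G. Lorden. On excess over the boundary. *Ann. Math. Statist.* 41 (1970).
14. G. Lorden. Nearly-optimal sequential tests for finitely many parameter values. *Ann. Statist.* 5 (1977).
15. M. Pollak. Optimality and almost optimality of mixture stopping rules. *Ann. Statist.* 6 (1978).
16. J. Rissanen. Universal coding, information, prediction, and estimation. *IEEE Trans. Inform. Theory* 30 (1984).
17. D. Siegmund. *Sequential Analysis: Tests and Confidence Intervals.* Springer, 1985.
18. C. Stone. On moment generating functions and renewal theory. *Ann. Math. Statist.* 36 (1965).
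19. M. Woodroofe. Large deviations of likelihood ratio statistics with applications to sequential testing. *Ann. Statist.* 6 (1978).
20. M. Woodroofe. *Nonlinear Renewal Theory in Sequential Analysis.* SIAM, 1982.
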